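\documentclass{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\defin}[1]{\textbf{#1}}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{On hypertight contact structures on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

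\begin{document}

\begin{abstract}
Bourgeois proved that the product of a closed contact manifold with the
$2$-torus is again contact. We show that, with a suitable solvmanifold in
place of the torus, the product even has a Reeb flow without contractible
closed orbits. The solvmanifold depends only on the dimension, and the first
factor only needs to be stably almost complex. Thus a closed manifold is a
direct factor of a closed hypertight contact manifold if and only if it is
stably almost complex. The proof iterates a version of the Bourgeois
construction in which the torus is replaced by the affine group of the line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Lutz \cite{Lutz}, Bourgeois \cite{Bourgeois} turned every
contact open book on a closed manifold~$V$ into a contact structure on
$V\times\TT^2$. Lisi, Marinković and Niederkrüger \cite{LMN} asked how rigid
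these structures are, and found that they can be tight even if $V$ is
overtwisted. Their tightness was later studied with holomorphic curves by
Bowden, Gironella and Moreno \cite{BGM} in dimension~$5$, and by Avdek and
Zhou \cite{AZ} in general. All of this suggests that taking products creates
rigidity. We show here that a product can be made to satisfy a much stronger
condition than tightness, whatever the first factor is.

A cooriented contact structure is \defin{hypertight} if it has a contact form
without contractible closed Reeb orbits. On a closed manifold, such a
structure is tight, and so are its finite covers \cite{Hofer,AH,BEM}. It is
also orderable \cite{AFM}, and it lies in the setting for which cylindrical
contact homology was designed.

In dimension~$3$, hypertightness restricts the topology severely. For
instance, it forces $\pi_2=0$ \cite{Hofer}; see \cite{CH} for existence
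results. The standard examples in higher dimensions are of a special
geometric nature. They are unit cotangent bundles of manifolds without
contractible closed geodesics, prequantizations of symplectically aspherical
manifolds, and the manifolds that Massot, Niederkrüger and Wendl \cite{MNW}
built from Liouville pairs. Gironella \cite{Gironella} obtained hypertight
Bourgeois structures on $V\times\TT^2$ for a large class of
$3$-manifolds~$V$. In general, though, the Bourgeois form retains the
Reeb orbits of the binding, including the contractible ones.

To remove these orbits, we use the solvmanifolds of \cite{MNW} instead of the
torus. Let
\[
  G_n=\RR^{n+1}\rtimes\RR^n ,\qquad\text{where $s\in\RR^n$ acts by }
  \diag\bigl(e^{s_1+\dots+s_n},e^{-s_1},\dots,e^{-s_n}\bigr).
\]
Fix a totally real number field of degree $n+1$, with ring of
integers~$\mathcal O$ and group~$U$ of totally positive units. By Dirichlet's
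unit theorem, the real embeddings of the field make
$\Lambda=\mathcal O\rtimes U$ a cocompact lattice in $G_n$. The quotient
\[
  S_n=\Lambda\backslash G_n
\]
is a $\TT^{n+1}$-bundle over $\TT^n$. Recall that a manifold~$N$ is
\defin{stably almost complex} if $TN\oplus\RR^k$ admits a complex structure
for some~$k$.

\begin{maintheorem}\label{thm:A}
Let $N$ be a closed stably almost complex manifold of dimension $2n\ge2$.
Then $N\times S_n$ carries a contact form all of whose closed Reeb orbits
project to non-contractible loops in $S_n$. In particular, $N\times S_n$ is
hypertight.
\end{maintheorem}

If $V$ has dimension $2n-1$, we can take $N=V\times\SS^1$. Hence
$V\times(\SS^1\times S_n)$ is hypertight for every closed contact
manifold~$V$. Conversely, the tangent bundle of a contact manifold is stably
complex, and so is that of each of its direct factors. This gives a complete
characterization.

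\begin{corollary}\label{cor:factor}
A closed manifold is a direct factor of a closed hypertight contact manifold
if and only if it is stably almost complex.
\end{corollary}

The corollary applies to all closed oriented manifolds of dimension at
most~$4$, to all homotopy spheres, to all closed complex or symplectic
manifolds, and to their connected sums. Since the universal cover of
$N\times S_n$ is $\widetilde N\times\RR^{2n+1}$, the higher homotopy groups of
any such manifold are those of a hypertight one.

The mere existence of contact structures on these products follows from
\cite{BEM}, and related products were treated by Hajduk and Walczak
\cite{HW}. What is new in Theorem~\ref{thm:A} is the control of the Reeb
flow. The same method also produces fillings. We write $DW$ for the double of
a manifold~$W$ with boundary.

\begin{maintheorem}\label{thm:B}
Let $W$ be a Liouville domain of dimension $2n\ge 2$. After rounding corners,
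$W\times[-1,1]\times S_n$ is a Liouville domain such that every closed Reeb
orbit on its boundary $DW\times S_n$ projects to a non-contractible loop in
$S_n$.
\end{maintheorem}

For comparison, $[-1,1]\times S_n$ is itself a Liouville domain with
hypertight boundary. This is due to Geiges \cite{Geiges94} and Mitsumatsu
\cite{Mitsumatsu} for $n=1$, and to \cite{MNW} in general. The product
Liouville structure does not prove Theorem~\ref{thm:B}, because its boundary
inherits the closed orbits of $\p W$.

\begin{corollary}\label{cor:fillable}
\begin{itemize}
\item[(a)] Every closed stably almost complex manifold is a direct factor of
  a hypertight contact manifold that is Liouville fillable.
\item[(b)] For every finite complex~$Q$ and all large $n$, there is a
  Liouville domain with hypertight boundary that is homotopy equivalent to
  $Q\times S_n$.
\end{itemize}
\end{corollary}

Both theorems rest on a statement about the group~$A$ of orientation
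preserving affine maps of the line. The notion of an aperiodic collar is
explained in Section~\ref{sec:affine}.

\begin{maintheorem}\label{thm:C}
Every closed contact manifold $(V,\xi)$ of dimension $2n-1$ has an aperiodic
collar. In particular, $V\times A^n$ carries an $A^n$-invariant contact form
without any closed Reeb orbit.
\end{maintheorem}

The starting point of the proof is the observation in \cite{LMN} that the
Bourgeois manifold of an open book with page~$F$ and trivial monodromy is the
boundary of $F\times T^*\TT^2$. We replace $T^*\TT^2$ by $T^*A$, which has two
useful features. First, the geodesic flow of $A$ is that of the hyperbolic
plane, so that closed orbits can only come from $\p F$. Second, an open
subset of $T^*A$ is the product of $A$ with a symplectic half-plane. Inside
this product we can insert the monodromy, and we also find a copy of the
original manifold~$V$. This copy allows an induction on the dimension, which
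removes the orbits of $\p F$ as well.

We carry out the induction in Section~\ref{sec:collars}, and we pass to
compact quotients in Section~\ref{sec:closing}. The appendix states the two
structure theorems that we use, on open books and on convex hypersurfaces. No
holomorphic curves enter the proofs of the three main theorems.

Our argument needs one copy of $A$ for each step of the induction, and it
depends on $A$ being non-abelian. It therefore leaves the following open.

\begin{question}
\begin{itemize}
\item[(a)] Can $S_n$ be replaced in Theorem~\ref{thm:A} by a manifold that
  does not depend on $n$?
\item[(b)] Does every closed contact manifold become hypertight after
  multiplication by a torus of sufficiently large even dimension?
\end{itemize}
\end{question}

\section{The Bourgeois construction over the affine group}\label{sec:affine}

We give $A$ the coordinates $(t,v)\in\RR^2$ and the multiplication
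\[
  (s,b)\cdot(t,v)=(t+s,\;e^{-s}v+b).
\]
The forms $dt$ and $\beta=e^t\,dv$ are left invariant. The form $d\beta$ is
symplectic, and the Liouville field of $\beta$ is $\p_t$. On $A^n$ we write
$t_j,v_j,\beta_j$ for the corresponding objects on the $j$-th factor. For
$a=((s_1,b_1),\dots,(s_n,b_n))\in A^n$ we set $|a|=s_1+\dots+s_n$.

All groups act on the left. The groups $A^n$ and $G_n$ are contractible, so
that all principal bundles below are trivial.

\begin{definition}\label{def:Amanifold}
An \defin{$A^n$-manifold} over a compact manifold~$\overline M$ is a principal
$A^n$-bundle $M\to\overline M$ together with
\begin{itemize}
\item[(i)] an invariant $1$-form~$\lambda$ such that $d\lambda$ is symplectic,
  whose Liouville field we denote by $Z$;
\item[(ii)] a function $T\colon M\to\RR$, the \defin{height}, that satisfies
  $T(a\cdot m)=T(m)+|a|$ and $dT(Z)\ge0$.
\end{itemize}
A union of boundary components of $M$ is \defin{aperiodic} if $Z$ points
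transversely outwards along it, and if it contains no closed characteristic
of $d\lambda$.
\end{definition}

The characteristics are taken in $M$ itself, so their images in $\overline M$
may well be closed. The height is only needed in Section~\ref{sec:closing}.

\begin{example}\label{ex:split}
Let $(E,d\lambda_E)$ be a compact exact symplectic manifold. Then
$E\times A^n$, with
\[
  \lambda=\lambda_E+\beta_1+\dots+\beta_n
  \quad\text{and}\quad T=t_1+\dots+t_n ,
\]
is an $A^n$-manifold, which we call \defin{split}. Here
$Z=Z_E+\p_{t_1}+\dots+\p_{t_n}$. In particular $dT(Z)=n$ for \emph{every}
choice of the primitive~$\lambda_E$.
\end{example}

\begin{definition}\label{def:collar}
An \defin{aperiodic collar} of a closed contact manifold $(V,\xi)$ of
dimension $2n-1$ is an $A^n$-manifold~$C$ over $V\times[0,1]$ with the
following properties.
\begin{itemize}
\item[(i)] Near $V\times\{0\}$, it is isomorphic to the split $A^n$-manifold
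  over $\bigl(V\times[0,\epsilon],\,e^\tau\alpha\bigr)$, where $\tau$ is the
  coordinate on $[0,\epsilon]$ and $\alpha$ is a contact form for $\xi$.
\item[(ii)] Its boundary over $V\times\{1\}$ is aperiodic.
\end{itemize}
\end{definition}

The form $\lambda$ restricts on the aperiodic boundary to an invariant contact
form without closed Reeb orbits. Thus the second claim of
Theorem~\ref{thm:C} follows from the first.

\begin{lemma}\label{lem:attach}
Let $W$ be a Liouville domain whose boundary has an aperiodic collar~$C$.
After rescaling, $C$ can be attached to the split manifold $W\times A^n$. The
result is an $A^n$-manifold $M(W)$ with aperiodic boundary, whose base is $W$
with a collar added. For finitely many fillings of the same contact manifold,
the same rescaling of $C$ can be used.
\end{lemma}

\begin{proof}
For a constant $c>0$, the triple $(C,c\lambda,T+n\log c)$ is again an aperiodic
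collar, now for the contact form $c\alpha$. Indeed, $Z$ does not change, and
the equivariant substitution $t_j\mapsto t_j+\log c$ restores the split form.
For large $c$ we have $c\alpha=e^g\lambda_W|_{\p W}$ with $g>0$. Insert between
$W\times A^n$ and $C$ the split manifold over the part $\{0\le\tau\le g\}$ of
the symplectization of $\p W$.
\end{proof}

If $M$ has aperiodic boundary, the flow of $Z$ gives an equivariant
neighborhood $(-\epsilon,0]\times\p M$ of the boundary on which
$\lambda=e^\tau\lambda_\p$, where $\lambda_\p=\lambda|_{\p M}$. A
\defin{boundary function} is a smooth function $H_M\colon M\to[0,1]$ that
vanishes outside a smaller such neighborhood, depends only on $\tau$ inside
it, equals $1$ on $\p M$, and satisfies $dH_M(Z)>0$ wherever $H_M>0$. It is
invariant, and its Hamiltonian flow has no closed orbit on the level
$\{H_M=1\}$.

The basic building block is the cotangent bundle
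\[
  B=T^*A=\RR^2\times A,\qquad \lambda_B=\zeta\,dt+x\,\beta ,
\]
where $(x,\zeta)$ are the coordinates on $\RR^2$. Its Liouville field is
$Z_B=x\,\p_x+\zeta\,\p_\zeta$. The next lemma records the two features of $B$
mentioned in the introduction.

\begin{lemma}\label{lem:block}
\begin{itemize}
\item[(a)] A periodic or constant orbit of the Hamiltonian $x^2+\zeta^2$ on $B$
  lies in $\{x=\zeta=0\}$.
\item[(b)] On $\{x>0\}$, the functions
  \[
    \theta=\zeta/x,\qquad t'=t+\log x,\qquad v'=v-\theta e^{-t}
  \]
  define an equivariant identification with $\{(x,\theta)\mid x>0\}\times A$,
  under which
  \[
    \lambda_B=x\,d\theta+e^{t'}dv' .
  \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\mu=xe^t$, so that $\lambda_B=\zeta\,dt+\mu\,dv$ and the Hamiltonian
is $\mu^2e^{-2t}+\zeta^2$. Two of Hamilton's equations are $\dot\zeta=2x^2$ and
$\dot t=2\zeta$. On a periodic orbit, the first one forces $x\equiv0$. Then
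$\zeta$ is constant, and the second one forces $\zeta=0$.

(b) The element $(s,b)$ fixes $x$ and $\theta$, and it sends $(t',v')$ to
$(t'+s,e^{-s}v'+b)$. Moreover,
\[
  e^{t'}dv'=xe^t\bigl(dv-e^{-t}d\theta+\theta e^{-t}dt\bigr)
  =\lambda_B-x\,d\theta . \qedhere
\]
\end{proof}

\section{Aperiodic collars from open books}\label{sec:collars}

In this section we prove Theorem~\ref{thm:C} by induction on $n$. We may
assume that $V$ is connected.

For $n\ge2$, Theorem~\ref{thm:giroux} gives $(V,\xi)=\OB(F,\phi)$, where
$(F,\lambda_F)$ is a Liouville domain of dimension $2n-2$ and
\[
  \phi^*\lambda_F=\lambda_F+dh .
\]
Both $\phi$ and $h$ have compact support in the interior of $F$. Choose
subdomains $F_0\subset F_1\subset F$, obtained by removing nested Liouville
collars, such that the interior of $F_0$ contains both supports. Let
$\rho\colon F\to[0,\infty)$ be a smooth function that vanishes on $F_0$, is a
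function of the Liouville coordinate with positive derivative outside $F_0$,
and equals $1$ on $\p F_1$.

Set $r=1/10$. Fix a function $\chi\colon[-r/2,0]\to[0,1]$ that is $0$ near
$-r/2$ and $1$ near $0$. Multiplying $\lambda_F$, and hence $h$, by a small
constant, we arrange that
\begin{equation}\label{eq:small}
  |\chi'(\theta)\,h(p)|<r/4\qquad\text{for all $\theta$ and all $p\in F$.}
\end{equation}
By induction and Lemma~\ref{lem:attach}, there is an $A^{n-1}$-manifold
$M=M(F)$ with aperiodic boundary that contains the split manifold
$F\times A^{n-1}$. We write $\lambda_M,Z_M,T_M$ for its structure. Choose a
boundary function $H_M$ that vanishes on $F\times A^{n-1}$.

For $n=1$, the manifold $V$ is a circle. In this case we let $F=F_0=F_1=M$ be a
point and $h=\rho=H_M=T_M=0$. The construction below then applies without
change, and it starts the induction.

\subsection*{Step 1. The symplectic manifold}
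The group $A^n=A^{n-1}\times A$ acts on $M\times B$ and preserves both the
form $\lambda_M+\lambda_B$ and the function
\[
  H=H_M+x^2+\zeta^2 .
\]
By Lemma~\ref{lem:block}.(b), the subset
$\mathcal U=(F\times A^{n-1})\times\{x>1/4\}$ is split. Namely, it is the
product of $F\times\{(x,\theta)\mid x>1/4\}$ with $A^n$, and
\begin{equation}\label{eq:split}
  \lambda_M+\lambda_B=(\lambda_F+x\,d\theta)+\beta_1+\dots+\beta_{n-1}+e^{t'}dv'
  \qquad\text{on $\mathcal U$.}
\end{equation}
On the base of $\mathcal U$, consider the function
\[
  H_0=\rho+\frac{(x-\frac12)^2+\theta^2}{r^2}.
\]
The set $D=\{H_0\le1\}$ is contained in $F_1\times\Delta$, where $\Delta$ is the
disk of radius $r$ about $(\frac12,0)$ in the $(x,\theta)$-plane. On the
concentric disk $\Delta'$ of radius $2r$, we have $x>1/4$ and $x^2+\zeta^2<1$.

Remove the interior of $D\times A^n$ from $\{H\le1\}$. Cut the remaining
manifold open along the hypersurface
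\[
  \{p\in F_0,\ \theta=0,\ x\ge\tfrac12+r\}\subset\mathcal U .
\]
Then glue it back by identifying $p\in F_0$ on the side $\theta\le0$ with
$\phi(p)$ on the side $\theta\ge0$, leaving all other coordinates unchanged.
As $\phi$ is the identity near $\p F_0$, this gives a smooth manifold~$C$.

The gluing map preserves the $A^n$-action, the symplectic form
$d\lambda_M+d\lambda_B$, the functions $H$ and $H_0$, and the projection to
$B$. All of these are therefore defined on $C$. The boundary of $C$ consists
of the \emph{outer boundary} $\{H=1\}$ and the \emph{inner boundary}
$\{H_0=1\}=V_0\times A^n$.

\subsection*{Step 2. The primitive}
We modify $\lambda_M+\lambda_B$ by two exact terms. First, on the band
\[
  \mathcal B=\{p\in F_0,\ x>\tfrac12,\ -r/2\le\theta\le0\},
\]
we add $d\bigl(\chi(\theta)h(p)\bigr)$. This term vanishes near $\p F_0$ and
near $\theta=-r/2$, and the remaining side $x=\frac12$ of the band lies in the
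interior of $D$. Near $\theta=0$, the term changes $\lambda_F$ into
$\phi^*\lambda_F$. The modified form is thus smooth on $C$.

Second, write
\[
  x\,d\theta=\lambda_\Delta+dk,\qquad
  \lambda_\Delta=\tfrac12\bigl((x-\tfrac12)\,d\theta-\theta\,dx\bigr),\qquad
  k=\tfrac14(2x+1)\,\theta .
\]
Choose a cut-off function~$\psi$ that equals $1$ near $F_1\times\Delta$, has
support in the interior of $F\times\Delta'$, and is independent of $p$ for
$p\in F_0$. We subtract $d(\psi k)$, which vanishes near the outer boundary.

Let $\lambda$ be the resulting invariant primitive on $C$, and let $Z$ be its
Liouville field. Both corrections are supported in $\mathcal U$, and they only
affect the term in parentheses in \eqref{eq:split}. Hence $\lambda$ is still
split on $\mathcal U$. For later use, note that the first correction changes
the Liouville field by
\begin{equation}\label{eq:change}
  \chi'(\theta)\,h(p)\,\p_x+\bigl(\text{a field tangent to $F$ and supported in
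  the interior of $F_0$}\bigr).
\end{equation}

\subsection*{Step 3. The inner boundary}
Near $V_0$, the base part of $\lambda$ is $\lambda_F+\lambda_\Delta$, plus the
term $d(\chi h)$ on the band. Outside the band, we have
\[
  dH_0(Z)=d\rho(Z_F)+\frac{(x-\frac12)^2+\theta^2}{r^2}>0
  \qquad\text{along $V_0$.}
\]
On the band $\rho$ vanishes, so that \eqref{eq:small} and \eqref{eq:change} give
\[
  dH_0(Z)=1+\frac{2(x-\frac12)\,\chi'h}{r^2}\ge\frac12
  \qquad\text{along $V_0$.}
\]
Hence $V_0$ is of contact type, and $Z$ points into $C$.

The projection to $\Delta$ defines an open book on $V_0$ that supports the
induced contact structure. Its binding is $\p F_1$, and the symplectic form on
its pages is $d\lambda_F$. Before the regluing, this was the standard model of
the open book with page~$F_1$ and trivial monodromy, recalled in the appendix.
We have cut it along a page and reglued by $\phi$. Thus $V_0$ is
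contactomorphic to $\OB(F,\phi)=(V,\xi)$. For $n=1$ it is simply the
circle~$\p\Delta$. The Liouville flow of the base now identifies a neighborhood
of the inner boundary with the model in Definition~\ref{def:collar}.(i).

\subsection*{Step 4. The outer boundary}
Along the outer boundary and outside the band, we have $Z=Z_M+Z_B$, so that
\[
  dH(Z)=dH_M(Z_M)+2(x^2+\zeta^2).
\]
This is positive, because $H_M=1$ at those points where $x=\zeta=0$. On the
band we have $H=x^2(1+\theta^2)$, and \eqref{eq:change} gives
\[
  dH(Z)=2x\,(1+\theta^2)\,(x+\chi'h)>0 .
\]

Suppose that the outer boundary contains a closed characteristic, that is, a
periodic orbit of $H$. Locally, $C$ is a symplectic product on which $H$ is a
sum. The projection of the orbit to $B$ is therefore a periodic or constant
orbit of $x^2+\zeta^2$. By Lemma~\ref{lem:block}.(a), it lies in
$\{x=\zeta=0\}$.

For $n=1$, this contradicts $H=1$. For $n\ge2$, the orbit stays away from the
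cut and lies in $\{H_M=1\}$. It thus projects to a closed characteristic of
$\p M$, which does not exist. Hence the outer boundary is aperiodic.

\subsection*{Step 5. The height}
Choose a smooth non-decreasing function $\ell\colon\RR\to\RR$ that is constant
for $x\le0$ and equals $\log x$ for $x\ge1/4$. Define
\[
  T=T_M+t+\ell(x).
\]
This function is well defined on $C$ and has the required equivariance. On
$\mathcal U$, it equals $t_1+\dots+t_{n-1}+t'$. It therefore has the correct
form near the inner boundary, and $dT(Z)=n$ on $\mathcal U$ by
Example~\ref{ex:split}. Outside $\mathcal U$ we have not changed the primitive,
so that
\[
  dT(Z)=dT_M(Z_M)+x\,\ell'(x)\ge0 .
\]

\subsection*{Step 6. The topology of the base}
It remains to show that $\overline C=C/A^n$ is diffeomorphic to
$V_0\times[0,1]$. The complement of $F_0$ in $\overline M$ is a collar. We
choose its product structure to extend the Liouville collars on which $\rho$
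and $H_M$ are defined. Let $X$ be a vector field on $\overline M$ that vanishes
on $F_0$ and is a positive multiple of the outward collar direction elsewhere.
On the $(x,\zeta)$-plane, let $Y=(x-\frac12)\,\p_x+\zeta\,\p_\zeta$.

For any constant $L>0$, the field $LX+Y$ is invariant under the gluing map, so
it is defined on $\overline C$. Since $d\theta(Y)=\theta/(2x)$, it increases
$H_0$ along $V_0$. On the outer boundary,
\[
  dH(LX+Y)=L\,dH_M(X)+2(x^2+\zeta^2)-x .
\]
This is positive where $x^2+\zeta^2>1/4$. At the remaining points we have
$H_M\ge3/4$, so it is positive there too once $L$ is large.

The field $LX+Y$ has no zeros on $\overline C$, and it pushes every point away
from $F_0\times\{(\frac12,0)\}$, which lies in $D$. Each trajectory therefore
runs from $V_0$ to the outer boundary. This gives the product structure and
completes the proof of Theorem~\ref{thm:C}. \qed

\section{Explicit constructions of contact forms and fillings}
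\label{sec:closing}

The group $A^n$ is not unimodular and has no lattice. We therefore add one more
direction. Write $G_n=\RR\rtimes A^n$, where $a\in A^n$ acts on $\RR$ as
multiplication by $e^{|a|}$. If $P\to\overline P$ is a principal $A^n$-bundle,
then $G_n$ acts on $P\times\RR$ by
\[
  (b_0,a)\cdot(m,v_0)=\bigl(a\cdot m,\;e^{|a|}v_0+b_0\bigr).
\]
This makes $P\times\RR$ a principal $G_n$-bundle over $\overline P$, so that
\begin{equation}\label{eq:quotient}
  \Lambda\backslash(P\times\RR)\cong\overline P\times S_n .
\end{equation}
A loop in this quotient lifts to a loop in $P\times\RR$ exactly if its
projection to $S_n$ is contractible. To prove Theorems~\ref{thm:A}
and~\ref{thm:B}, it is thus enough to construct $G_n$-invariant forms
\emph{without any closed Reeb orbits}. We will use that $e^{-T}dv_0$ is
$G_n$-invariant whenever $T(a\cdot m)=T(m)+|a|$.

The contact form in the next proof is an equivariant version of the usual form
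near a convex hypersurface \cite{Giroux91}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:convex}, we can write $N=W_+\cup_\Gamma W_-$, where $W_+$
and $W_-$ are Liouville domains with the same contact boundary~$\Gamma$. Use
Theorem~\ref{thm:C} and Lemma~\ref{lem:attach} to attach one and the same
aperiodic collar to both of them. The two $A^n$-manifolds $M_\pm=M(W_\pm)$
then agree near their boundary, which we call $\Sigma$. There we have
$\lambda=e^\tau\lambda_\p$ with $\tau\le0$.

Glue $M_+$ to $M_-$ along $\Sigma$. As a coordinate transverse to $\Sigma$ we
use the function $\sigma$ defined by $\tau=-\sigma^2$ and $\pm\sigma\ge0$ on
$M_\pm$. The result is a principal $A^n$-bundle $P$ over $N$. Both $T$ and
$\lambda$ are smooth on $P$, and $\lambda=e^{-\sigma^2}\lambda_\p$ near
$\Sigma$.

Choose an invariant function $u\colon P\to\RR$ that equals $\sigma$ near
$\Sigma$, is a non-decreasing function of $\sigma$ on the collar, and is
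locally constant outside the collar. Then $\pm u>0$ and $\pm du(Z)\le0$ on the
interior of $M_\pm$. Set
\[
  w=u\,e^{-T}\qquad\text{and}\qquad\alpha=\lambda+w\,dv_0 .
\]
The form $\alpha$ on $P\times\RR$ is $G_n$-invariant.

We first check the contact condition. With $m=2n$, so that $\dim P=2m$, we have
\[
  \alpha\wedge(d\alpha)^m=
  \bigl(w\,(d\lambda)^m-m\,dw\wedge\lambda\wedge(d\lambda)^{m-1}\bigr)
  \wedge dv_0 .
\]
Along $\Sigma$, the expression in parentheses equals
$-m\,e^{-T}d\sigma\wedge\lambda_\p\wedge(d\lambda_\p)^{m-1}$, which is a volume
form. Away from $\Sigma$, the form $d\lambda$ is symplectic. Contracting
$dw\wedge(d\lambda)^m=0$ with $Z$ shows that the expression equals
\[
  \bigl(w-dw(Z)\bigr)\,(d\lambda)^m
  =e^{-T}\bigl(u-du(Z)+u\,dT(Z)\bigr)\,(d\lambda)^m .
\]
Since $dT(Z)\ge0$, the coefficient on the right is non-zero and has the sign of
$u$. Hence $\alpha$ is a contact form.

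Write its Reeb field as $R=R_P+c\,\p_{v_0}$, with $R_P$ tangent to $P$. The
equation $\iota_Rd\alpha=0$ is equivalent to
\[
  dw(R_P)=0\qquad\text{and}\qquad\iota_{R_P}d\lambda=c\,dw .
\]
In particular, $w$ is constant along every Reeb orbit.

If $w\ne0$ on the orbit, then $d\lambda$ is non-degenerate along it. At a point
with $c=0$ we would get $R_P=0$, which is impossible. So $v_0$ is strictly
monotone, and the orbit is not closed.

If $w=0$, the orbit lies in $\Sigma\times\RR$, where $d\lambda=d\lambda_\p$ and
$dw=e^{-T}d\sigma$. This forces $c=0$, and $R_P$ is the Reeb field of
$\lambda_\p$. The orbit is not closed, because $\Sigma$ is aperiodic.

By \eqref{eq:quotient}, the form $\alpha$ descends to the desired contact form
on $N\times S_n$.
\end{proof}

\begin{remark}
If $N=V\times\SS^1$ for a contact manifold~$V$, then Theorem~\ref{thm:convex}
is not needed. The Bourgeois form on $V\times\TT^2$ is invariant under the
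second circle factor, so that $V\times\SS^1$ is already a convex hypersurface.
In this case the whole construction only uses open books.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M=M(W)$, and let $H_M$ be a boundary function. Equip $M\times T^*\RR$ with
the $G_n$-invariant primitive $\lambda+q\,dv_0$, whose Liouville field is
$Z'=Z+q\,\p_q$. The function $\hat q=qe^T$ is invariant, and so is
$H=H_M+\hat q^{\,2}$. We compute
\[
  dH(Z')=dH_M(Z)+2\bigl(1+dT(Z)\bigr)\,\hat q^{\,2},
\]
which is positive along $\{H=1\}$. The quotient of $\{H\le1\}$ by $G_n$ is
$W\times[-1,1]$ with rounded corners. Its quotient by $\Lambda$ is therefore a
Liouville domain of the required diffeomorphism type.

Along the Hamiltonian flow of $H$, the function $q$ is constant and
$\dot v_0=2qe^{2T}$. A closed orbit on $\{H=1\}$ must thus have $q=0$. It then
projects to a closed characteristic of $\p M$, and no such characteristic
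exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fillable}]
By Eliashberg's theorem \cite{CE}, a compact almost complex manifold of
dimension $2n\ge6$ is a Weinstein domain if it has a handle decomposition with
handles of index at most $n$.

For (a), let $N$ be stably almost complex of dimension $d$, and apply this to
$W=N\times\DD^{2n-d}$ with $n$ large. By Theorem~\ref{thm:B}, the manifold
$DW\times S_n=N\times\SS^{2n-d}\times S_n$ is hypertight and Liouville fillable.

For (b), let $W$ be a regular neighborhood in $\CC^n$ of a simplicial complex
homotopy equivalent to $Q$, and apply Theorem~\ref{thm:B} again.
\end{proof}

\appendix

\section{Open books and convex hypersurfaces}

We collect here the two external results on which the construction depends.

Let $(F,\lambda_F)$ be a Liouville domain, and let $\phi$ be a symplectomorphism
with compact support in its interior. These data determine a contact manifold
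$\OB(F,\phi)$, supported by an open book with page~$F$ and monodromy~$\phi$. It
is unique up to contactomorphism, and it does not change if we rescale
$\lambda_F$ or remove a Liouville collar from $F$; see
\cite{Giroux02,GirouxIdeal} and \cite[Section~7.3]{GeigesBook}.

With $\rho$ as in Section~\ref{sec:collars}, the standard model for trivial
monodromy is the hypersurface $\{\rho+|z|^2/r^2=1\}\subset F\times\CC$. Its
contact form is induced by $\lambda_F$ and the radial primitive on $\CC$, and
its fibration is $z/|z|$. This model is worked out in the appendix of
\cite{LMN}.

\begin{theorem}[Giroux \cite{Giroux02}; see also \cite{BCHH}]\label{thm:giroux}
Every closed connected contact manifold of dimension at least~$3$ is
contactomorphic to $\OB(F,\phi)$ for some Weinstein domain~$F$. We may assume
that $\phi^*\lambda_F-\lambda_F=dh$ for a function~$h$ that vanishes near
$\p F$.
\end{theorem}

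The last sentence is a standard normalization. An isotopy makes $\phi$ exact
\cite[Section~7.3]{GeigesBook}, and $h$ is then locally constant near $\p F$.
The boundary $\p F$ is automatically connected if $\dim F\ge4$, and positive
stabilizations make it connected if $\dim F=2$. So it suffices to subtract a
constant from $h$.

\begin{theorem}[\cite{BCHH}; see also \cite{Breen}]\label{thm:convex}
Every closed stably almost complex manifold~$N$ of dimension $2n\ge2$ is
diffeomorphic to a union $W_+\cup_\Gamma W_-$ of two Liouville domains that
induce the same cooriented contact structure on their common
boundary~$\Gamma$.
\end{theorem}

We recall how this follows from convex hypersurface theory. The natural map
$SO(2n+1)/U(n)\to SO/U$ is $2n$-connected, so that $N\times\RR$ is almost
contact. By Gromov's h-principle for open manifolds \cite{EM}, it carries a
contact structure. The approximation theorem of \cite{BCHH} then deforms
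$N\times\{0\}$ into a convex hypersurface. Its dividing set is $\Gamma$, and
$W_\pm$ are its positive and negative regions.

\end{document}
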